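\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\ba}{{\mathbf a}}
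\newcommand{\bff}{{\mathbf f}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ocB}{\overline{\mathcal B}}
\newcommand{\oBurn}{\overline{\mathrm{Burn}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Orbifolds in arbitrary characteristic]{Birational types of orbifolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Burnside class of an orbifold, defined by Kresch and Tschinkel in characteristic zero, to normal Deligne-Mumford stacks over any perfect field. In positive characteristic the extension is exact for threefolds and holds up to $p$-isogeny in every dimension. The modular symbols of nonruled strata of codimension two are shown to be invariant in every dimension, without passing to isogeny classes.
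\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $k$ be a perfect field of characteristic exponent $p$. Let $\cX$ be an orbifold of dimension $n$ over $k$, that is, a smooth irreducible separated Deligne-Mumford stack of finite type whose generic stabilizer is trivial. Birational equivalence of orbifolds is generated by representable proper birational morphisms. In characteristic zero, Kresch and Tschinkel \cite[Thm.\ 4.1]{Bbar} construct a birational invariant of quasiprojective orbifolds with values in a group
$$
\oBurn_n.
$$
Its generators $(K,[A,S])$ consist of a function field $K$ and a finite abelian group $A$ with a sequence $S$ of generators.

Suppose that $\cX$ is \emph{tame} (the stabilizers have order prime to $p$) and \emph{divisorial} (there is a representable morphism to a power of $B\G_m$). Every tame orbifold becomes divisorial after smooth blow-ups \cite[Thm.\ A]{BR}. Let $Z$ run over the components of the stratification by stabilizer groups. Let $k(Z)$ be the function field of the coarse space of $Z$, and $[N_Z]$ the character group of the generic stabilizer together with the normal weights. Consider
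\begin{equation}
\label{eqn.class}
\sum_Z\,\big(k(Z),[N_Z]^\circ\big)\in\oBurn_n,
\end{equation}
where
$$
[A,(a_1,\dots,a_r)]^\circ=\sum_{I\subset\{1,\dots,r\}}(-t)^{|I|}\big[A/\langle a_i\rangle_{i\in I},(a_i)_{i\notin I}\big]
$$
and $t$ appends a zero weight. For projective $\cX$ in characteristic zero, \eqref{eqn.class} is the class of \cite{Bbar}; see Remark \ref{rem.compare}. For open $\cX$ it is the variant without correction terms at infinity, as in the naive classes of \cite{BnG}.

The sum \eqref{eqn.class} makes sense for every $p$. The proof of its invariance, like that of the refinement in \cite{stacks}, uses weak factorization \cite{AKMW}, \cite{AT}, and so requires characteristic zero. We prove the following.
\begin{itemize}
\item For all $n$ and $p$, the sum \eqref{eqn.class} is a birational invariant in a quotient $\oBurn{}^\flat_n$, in which fields are taken up to purely inseparable extension and lattices up to $p$-isogeny. For $p=1$ this quotient is $\oBurn_n$.
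\item For $n\le 3$ and all $p$, it is a birational invariant in $\oBurn_n$ itself.
\item In both cases the invariant extends to normal stacks that may be singular or wild.
\item For all $n$ and $p$, the modular symbols contributed by the strata of codimension $2$ with a given nonruled function field have a birationally invariant sum. No passage to isogeny classes is needed here.
\end{itemize}

The second statement holds in every dimension $n$ for which one has the following weak, nonfunctorial form of resolution.
\begin{itemize}
\item[$(\mathrm R_n)$] For every projective variety of dimension $\le n$ with dense open subset $U$, there is a birational morphism to it from a smooth projective variety with a simple normal crossing divisor, whose complement maps isomorphically onto an open subset of $U$.
\end{itemize}
This is known for $p=1$ by Hironaka, and for $n\le 3$ by Cossart and Piltant \cite{CP}. Resolution in general has been announced in \cite{tian}; we do not use this. We do \emph{not} prove unconditional invariance in $\oBurn_n$ when $n\ge 4$ and $p>1$. The quotient does lose information: it identifies $[A,(a,b)]$ with $[A,(pa,b)]$ when $p$ is prime to $|A|$. This is the reason for the last statement.

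We replace weak factorization by Morse theory on skeleta, with a Morse function supplied by a relatively ample divisor. The critical points cancel because exceptional divisors are ruled \cite{abhyankar}. Several ideas come from earlier work. Pairing residue fields with polyhedra is the method of Hrushovski and Kazhdan \cite{HK}. Euler characteristics of skeleta weighted by birational types appear, in characteristic zero, in \cite{KoT} and \cite{NO}, and the Morse argument is close in spirit to the collapses of \cite{dFKX}. The recovery of a polyhedron from its tangent cones goes back to Brianchon, Gram, and Brion \cite{brion}. Families of lattices classify toric orbifolds in \cite{schmitt}.

Section \ref{sec.cones} describes $\oBurn_n$ in terms of cones. Sections \ref{sec.models} and \ref{sec.euler} introduce skeleta and prove that their weighted Euler characteristics do not depend on the model. Section \ref{sec.marked} builds a class from these Euler characteristics, and Section \ref{sec.birat} applies it to stacks (Theorem \ref{thm.main}). Section \ref{sec.modular} treats codimension $2$ (Theorem \ref{thm.two}). The existence of models is proved in Appendix \ref{app.models}.

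\section{Burnside group via cones}
\label{sec.cones}
We recall the definitions of \cite[\S 3]{Bbar}. The group $\ocB_r$ is generated by symbols $[A,(a_1,\dots,a_r)]$, with $A$ a finite abelian group generated by the $a_i$, taken up to isomorphism and reordering. For $2\le j\le r$ one imposes
\begin{equation}
\label{eqn.blowup}
[A,(a_1,\dots,a_r)]=\sum_{\emptyset\ne I\subset\{1,\dots,j\}}(-t)^{|I|-1}\big[A/\langle a_i-a_{i_0}\rangle_{i\in I},S_I\big].
\end{equation}
Here $i_0\in I$, and $S_I$ consists of $a_{i_0}$, the $a_i-a_{i_0}$ with $i\le j$ and $i\notin I$, and $a_{j+1},\dots,a_r$. The group $\oBurn_n$ is the sum of copies $(K,\ocB_{n-d})$ of $\ocB_{n-d}$, one for each isomorphism class of function fields $K/k$ of dimension $d\le n$, modulo $(K(T),\alpha)=(K,t\alpha)$.

A function on a real vector space with a rational structure is \emph{polyhedral} if it is a linear combination of indicator functions of closed convex rational polyhedra. It is \emph{conical} if these can be taken to be cones.

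\begin{lemm}
\label{lem.cones}
Let $M\subset M'$ be free abelian groups of the same rank $s$. There is a unique additive map
$$
\phi\mapsto\langle M\subset M',\phi\rangle\in\ocB_s
$$
on integer-valued conical functions on $\Hom(M,\R)$ which, for every basis $m_1,\dots,m_s$ of $M'$, sends the cone $\{m_1,\dots,m_r\ge 0,\ m_{r+1}=\dots=m_s=0\}$ to
$$
t^{s-r}\big[M'/(M+\langle m_{r+1},\dots,m_s\rangle),(m_1,\dots,m_r)\big].
$$
\end{lemm}

\begin{proof}
The indicator functions of the cones of a smooth fan are linearly independent, so the rule defines a map on their span. Relation \eqref{eqn.blowup} is the inclusion-exclusion formula for a star subdivision, so these maps are compatible with star subdivisions. Two smooth fans with the same support are connected by smooth star subdivisions and their inverses \cite{wlod}. Applied to the subdivisions of a single cone, this gives compatibility with all smooth refinements. We pass to the limit over complete smooth fans.
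\end{proof}

The open orthant has class $[A,S]^\circ$. This class vanishes if $S$ contains $0$.

\begin{defi}
The group $\oBurn{}^\flat_n$ is the quotient of $\oBurn_n$ by the relations
$$
(K,\langle M\subset M',\phi\rangle)=(K_1,\langle M_1\subset M'_1,\phi\rangle),
$$
whenever $K$ and $K_1$ have $k$-isomorphic perfect closures, $M[1/p]=M_1[1/p]$, and $M'[1/p]=M'_1[1/p]$.
\end{defi}

Until the end of Section \ref{sec.marked} we treat two cases together.
\begin{itemize}
\item[(I)] $(\mathrm R_n)$ holds, $\Lambda=\Z$, and a \emph{field} is a finitely generated extension of $k$ of dimension $\le n$.
\item[(II)] $p>1$, $\Lambda=\Z[1/p]$, and a \emph{field} is the perfect closure of such an extension. Function fields, residue fields and graded fraction fields are tacitly replaced by their perfect closures. A function is called regular if some $p$-power of it is.
\end{itemize}
A \emph{lattice} is a free $\Lambda$-module of finite rank.

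Let $\cP_{d,m}$ be generated by symbols $[\kappa,M,\ba,\phi]$, taken up to isomorphism and additive in $\phi$. Here $\kappa$ is a field, $M$ is a lattice of rank $d-\dim\kappa$, $\ba\in M_\Q^m$, and $\phi$ is an integer-valued conical function on $\Hom(M,\R)$. The relations are
\begin{align}
[\kappa,M\oplus\Lambda,(\ba,\mathbf c),\phi\otimes 1_{\{0\}}]&=[\kappa(T),M,\ba,\phi],\label{eqn.P1}\\
[\kappa,M\oplus\Lambda,(\ba,0),\phi\otimes 1_{\R_{>0}}]&=0.\label{eqn.P2}
\end{align}
We write $[K]=[K,0,0,1]$. There is a homomorphism
$$
\beta\colon[\kappa,M,\ba,\phi]\mapsto\big(\kappa,\langle M\subset M+{\textstyle\sum}\Z a_i,\phi\rangle\big)
$$
from $\cP_{n,m}$ to $\oBurn_n$ in case (I). In case (II) we choose finitely generated forms of $\kappa$ and $M$, and $\beta$ takes values in $\oBurn{}^\flat_n$.

We use three operations. A linear map $L\colon\Q^m\to\Q^{m'}$ induces $L_*$, by $\ba\mapsto L\ba$. The operation $x\mapsto x\times\R$ replaces $M$ by $M\oplus\Lambda e$, appends $e$ to $\ba$, and replaces $\phi$ by $\phi\otimes 1$. Finally, a conical function on $\R^m$ acts by multiplying $\phi$ by its pullback under $\ba$. Decomposing into relatively open smooth cones and applying \eqref{eqn.P1} and \eqref{eqn.P2}, we find
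\begin{equation}
\label{eqn.zero}
1_{\{0\}}\,[\kappa,M,\ba,\phi]=\phi(0)\,[\kappa(M)].
\end{equation}

We write $\int$ for the Euler integral that takes the value $1$ on every nonempty closed convex polyhedron. It satisfies Fubini's theorem for linear maps \cite[Ch.\ I, \S\S 7--8]{barvinok} and extends to cone complexes. On a closed polyhedral set it is the topological Euler characteristic. It vanishes on half-open intervals and on open rays. The integral of a conical function is its value at the origin. The letter $\varepsilon$ denotes a positive number that is sufficiently small, given the other variables.

\begin{lemm}
\label{lem.euler}
Let $\phi$ be conical, and let $\lambda$, $\mu$ be rational linear forms. Then
\begin{gather}
\int_{\lambda(w)=1}\phi(w+\varepsilon v)=\phi(v)\qquad\text{if }\lambda(v)>0,\label{eqn.BG}\\
\int_{\lambda(w)=1,\,\mu(w)=0}\ \int_{\mu(u)=1}\phi(w+\varepsilon u)=\int_{\lambda=1,\,\mu=\varepsilon}\phi.\label{eqn.nearby}
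\end{gather}
\end{lemm}

\begin{proof}
We may take $\phi=1_C$ for a closed convex cone $C$. Put $C_1=C\cap\{\lambda=1\}$, and scale $v$ so that $\lambda(v)=1$. If $v\in C$, the integrand in \eqref{eqn.BG} is $1_{C_1}$. Otherwise it is $1_{C_1}-1_F$, where $F$ is the union of the faces visible from $v$. Moving toward $v$ deformation retracts $C_1$ onto $F$, so the integral is $0$. Both sides of \eqref{eqn.nearby} are $1$ if $C$ meets both $\{\lambda=1,\mu=0\}$ and $\{\mu>0\}$, and are $0$ otherwise.
\end{proof}

\section{Marked fields and skeleta}
\label{sec.models}
All valuations are trivial on $k$. We write $\cO_w$, $\kappa(w)$, $\Gamma_w$ for the ring, residue field and value group of $w$, and $w\circ u$ for its composite with a valuation $u$ of $\kappa(w)$. In the Zariski-Riemann space of a field, the quasicompact open sets are the preimages of open subsets of projective models.

A \emph{graded field} is a graded ring $\bK\cong\kappa[M]$, with $\kappa$ a field and $M$ a lattice. Its units are its nonzero homogeneous elements. A \emph{marked field} is a triple
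$$
\sK=(\bK,\Omega,\bff),
$$
where $\Omega$ is a nonempty quasicompact open set of valuations of $\kappa$ and $\bff\in(\bK^\times\otimes\Q)^m$. Its dimension is $\dim\kappa+\operatorname{rk}M$. Two operations preserve the dimension.
\begin{itemize}
\item For an Abhyankar valuation $w\in\Omega$, the marked field $\sK_w$ consists of $\gr_w\bK\cong(\gr_w\kappa)[M]$, graded by $\bK^\times/\cO_w^\times$, the set $\{u\mid w\circ u\in\Omega\}$, and the initial forms $\ini(f_i)$. Its part of degree zero is $\kappa(w)$.
\item For a surjection of lattices $M\to\overline M$, the \emph{coarsening} of $\sK$ consists of the $\overline M$-graded fraction field of $\bK$, the preimage of $\Omega$, and $\bff$.
\end{itemize}
A \emph{weight} is a function $\Psi$ from isomorphism classes of marked fields of a given dimension to an abelian group, which is unchanged by coarsenings with $\overline M\ne 0$. When $\sK$ is understood we write $\Psi(w)=\Psi(\sK_w)$.

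\begin{defi}
A \emph{model} of $(\kappa,\Omega)$ is a smooth quasiprojective variety $X$ with an action of a finite group $H$, an identification $k(X)^H=\kappa$, and a simple normal crossing \emph{boundary} $D=\bigcup D_i$, with each $D_i$ smooth and $H$-stable. In case (I) we take $H=1$; in case (II) the action need not be faithful. We require:
\begin{itemize}
\item[(M1)] $\Omega$ is the set of valuations having a center on $X/H$.
\item[(M2)] There are finitely many $H$-linearized line bundles such that, for every $x\in X$, the elements of $H$ fixing $x$ and acting trivially on $k(x)$ and on the fibers at $x$ form a $p$-group.
\end{itemize}
A model $Y$ \emph{dominates} $X$ if there is a proper morphism $Y\to X$, compatible with the identifications with $\kappa$, that maps the complement of the boundary quasifinitely to $X\smallsetminus D$.

The model $X$ is \emph{adapted} to $\sK$ if for every $x\in X$ we can write
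$$
\bL:=\bK\otimes_\kappa k(X)=k(X)[s_1^\Lambda,\dots,s_e^\Lambda],
$$
with homogeneous $s_j$, so that two conditions hold. The stabilizer $H_x$ multiplies each $s_j$ by units at $x$. Each $f_i$ is a product of rational powers of the $s_j$, of units at $x$, and of local equations of the $D_j$.
\end{defi}

For $M=0$, adapted means that the divisors of the $f_i$ are supported on $D$. A model dominating an adapted model is adapted. The following lemma is proved in Appendix \ref{app.models}.

\begin{lemm}
\label{lem.models}
Given finitely many models of $(\kappa,\Omega)$, elements of $\kappa^\times$, and quasicompact open subsets of $\Omega$, there is a model dominating the given ones, on which the given elements are units off the boundary and the given subsets come from open subvarieties.
\end{lemm}

Let $x$ be the generic point of a stratum of $(X,D)$ of codimension $r$. The valuations that are monomial in the equations $x_1,\dots,x_r$ of the boundary at $x$, restricted to $\kappa$, form a cone $\sigma_x=\R_{\ge0}^r$. These cones, one for each $H$-orbit of strata, make up the \emph{skeleton} $\Sigma_X$. If $Y$ dominates $X$, there is a map
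$$
\rho\colon\Sigma_Y\to\Sigma_X,
$$
linear on cones. It sends $w$ to the monomial valuation, along the smallest stratum containing the center of $w$, that has the same values on the $D_i$; see \cite[\S\S 3--4]{JM}.

Blowing up an intersection $D_i\cap D_j$ gives a model with the same skeleton, subdivided. Successive blow-ups of this kind refine any given rational subdivision \cite{DCP}. We call this \emph{subdividing} the model.

\begin{lemm}
\label{lem.strata}
Let $X$ be adapted to $\sK$, and let $\Psi$ be a weight. Then $\Psi$ is constant on the relative interior of each cone of $\Sigma_X$.

If $E$ is a component of $D$, with valuation $w$, then $E$, with its stabilizer and the boundary cut out by the other components, is a model adapted to $\sK_w$. The tangent cone of $\Sigma_X$ at $w$, modulo $\R w$, is $\Sigma_E$, and the germ of $\Psi$ at $w$ is $u\mapsto\Psi((\sK_w)_u)$.
\end{lemm}

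\begin{proof}
If $\tilde w$ is an extension of a valuation $w$ to $k(X)$, with stabilizer $G\subset H$, then
\begin{equation}
\label{eqn.inv}
\gr_w\bK=(\gr_{\tilde w}\bL)^G.
\end{equation}
Indeed, if $a\in k(X)$ has invariant initial form, then $\prod_{\gamma\in G}(T-\gamma a)$ has initial form $(T-\ini a)^{|G|}$. So a $p$-power of $\ini a$ comes from the decomposition field. That field has the same graded ring as $\kappa$, and this ring is perfect in case (II).

For $w$ in the relative interior of $\sigma_x$ we have $G=H_x$, and $\gr_{\tilde w}\bL$ is equivariantly a coarsening of $k(x)[s_j^\Lambda,x_i^\Lambda]$. The initial forms of the $f_i$ are monomials independent of $w$, and the open set is pulled back from the closure of $x$. Taking invariants commutes with coarsening, so all these $\sK_w$ are coarsenings of one marked field. When $x\in E$, the marked fields attached to the corresponding cone of $\Sigma_E$ are coarsenings of the same one. Finally, $E$ inherits (M2), and it is adapted by means of suitable monomials in the initial forms of the $s_j$ and of a local equation of $E$.
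\end{proof}

The next lemma is a graded and equivariant form of the ruledness of exceptional divisors. We use Zariski's lemma \cite[Lemma 2.45]{KM}: on any variety, the sequence of local quadratic transforms along a divisorial valuation reaches the valuation ring.

\begin{lemm}
\label{lem.ruled}
Let $X$ be adapted to $\sK$. Suppose that $D$ is smooth and is the zero set of a regular function $\varpi\in\kappa$. Let $w\in\Omega$ be divisorial, with $w(\varpi)>0$ and with center of codimension $\ge 2$. Then $\gr_w\bK$ is the graded fraction field of a polynomial ring $\bF[z]$, with $z$ homogeneous and $\bF$ a graded subfield, such that:
\begin{itemize}
\item[(i)] the degrees of $\bF$ form a sublattice of finite index;
\item[(ii)] $\bF$ contains $\ini\varpi$ and the residue field of the center of $w$ on $X/H$, and $\ini f_i\in\bF^\times\otimes\Q$;
\item[(iii)] if $g\in\kappa^\times$ is regular on $X$, then a power of $\ini g$ lies in $\bF[z]$.
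\end{itemize}
\end{lemm}

\begin{proof}
Let $\tilde w$ and $G$ be as in \eqref{eqn.inv}. Consider the sequence of local quadratic transforms of $X$ along $\tilde w$. The group $G$ acts on each of these regular local rings. In each of them the zero set of $\varpi$ has simple normal crossings, with $G$-stable branches. The number of branches is less than the dimension in the first ring and equal to it in the last. Let $R$ be the last ring in which it is less, with maximal ideal $\fm$ and residue field $k'$. Complete equations $x_1,\dots,x_a$ of the branches to a regular system of parameters by $y_1,\dots,y_c$, with $c\ge1$.

All later centers are generic points of strata of $\varpi=0$. In particular, the next center does not lie on the strict transform of any $y_j=0$. So $\tilde w$ is monomial in $x,y$, with $\tilde w(y_j)=\tilde w(\fm)$, for every choice of the $y_j$. Thus $\gr_{\tilde w}R=k'[x,y]$.

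We claim that every nonzero semilinear representation $W$ of $G$ over $k'$ has a stable line. The subgroup $G_0$ acting trivially on $k'$ acts by characters on the fibers of the line bundles of (M2). Their common kernel is a $p$-group, so it has nonzero invariants in $W$. Hence $W$ contains an eigenvector of $G_0$ whose character is a product of these characters. After twisting by a product of the fibers, we may suppose $W^{G_0}\ne0$. Hilbert's Theorem 90 then proves the claim.

By the claim, applied to the dual of $\fm/(\fm^2,x_1,\dots,x_a)$, we may choose the $y_j$ so that $x_1,\dots,x_a,y_1,\dots,y_{c-1}$ span a stable hyperplane of $\fm/\fm^2$. Let $\widetilde\bF\subset\gr_{\tilde w}\bL$ be the graded subfield generated by their initial forms, $k'$, and the $s_j$. Then $\widetilde\bF$ and $\widetilde\bF[y_c]$ are $G$-stable, and they have the analogues of (i)--(iii).

The subgroup acting trivially on $\widetilde\bF$ acts on $y_c$ by affine substitutions. Its ring of invariants is $\widetilde\bF[y']$, where $y'$ is the product of the distinct conjugates of $y_c$. The quotient group acts faithfully on $\widetilde\bF$, and affinely on $y'$. By linear independence of characters, there is $b\in\widetilde\bF^\times$ such that the trace $z$ of $by'$ has degree $1$ in $y'$. Then $\widetilde\bF[y_c]^G=\bF[z]$ with $\bF=\widetilde\bF^G$, and we conclude by \eqref{eqn.inv}.
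\end{proof}

\section{Euler characteristics of skeleta}
\label{sec.euler}
A \emph{gauge} on a model $X$ is a function on real valuations of the form
$$
g(w)=\tfrac1N\min_j w(g_j),
$$
with $N$ a positive integer and finitely many $g_j\in\kappa^\times$ regular on $X\smallsetminus D$. It is piecewise linear on $\Sigma_X$, and $g(w)\ge g(\rho(w))$; see \cite[\S 4]{JM}. We call it \emph{monomial} on a model $Y$ if, after raising to a common power, the $g_j$ generate $\cO_Y(-Z)$ for a divisor $Z$ supported on the boundary. Then $g$ is linear on the cones of $\Sigma_Y$.

We will apply the following statement with no gauges. They are included for the sake of the induction.

\begin{prop}
\label{prop.euler}
Let $X$ be adapted to $\sK$, let $Y$ dominate $X$, and let $\Psi$ be a weight. Let $S$ be defined by finitely many inequalities $g\le c_g$, where $c_g\in\Q$ and $g$ is a gauge on $X$ that is monomial on $Y$. Then for all $b\in\Sigma_X$,
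$$
\int_{\rho^{-1}(b)}1_S\Psi=1_S(b)\Psi(b).
$$
\end{prop}

\begin{proof}
We use induction on $\dim\kappa$. If $b\notin S$, the fiber does not meet $S$, so we suppose $b\in S$. For $b=0$ the fiber is a union of cones, each of which meets $S$ in a nonempty closed convex set. The integral is then $\Psi(0)$. Both sides are polyhedral in $b$, so it remains to treat rational $b\ne0$.

\emph{Step 1: Reductions.}
After subdividing $X$ and $Y$, the valuation $b$ belongs to a component of $D$. Deleting from $X$ the components outside its orbit does not change the fiber. By inclusion-exclusion over a cover of $D$ by stable open subsets, we may suppose that $X$ is affine and that $D$ is the zero set of a regular $\varpi\in\kappa$. We scale so that $b(\varpi)=1$. The fiber is then the polyhedral complex
$$
P=\{w\in\Sigma_Y\mid w(\varpi)=1\}.
$$
After subdividing $Y$, the set $Q=P\cap S$ is a subcomplex. The vertices of $P$ belong to boundary components of $Y$. Each vertex other than $b$ has center of codimension $\ge2$ on $X$.

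\emph{Step 2: A Morse function.}
Let $\pi\colon\overline Y\to\overline X$ be the induced morphism of quotients by the finite groups. It is a projective morphism of normal $\Q$-factorial varieties, generically purely inseparable of some degree $q$. For $A$ ample on $\overline Y$, the $\Q$-divisor $\pi^*\pi_*A-qA$ is anti-ample. It is also exceptional, hence supported on the boundary. We add to it a small general effective combination of the boundary divisors, and take a multiple $Z$ such that $-Z$ is very ample.

Let $h_j$ be sections of $\cO(-Z)$ that embed $\overline Y$ in a projective space over $\overline X$. They have no poles along divisors of $\overline X$, so they are regular on $X$. Thus $h(w)=\min_jw(h_j)$ is a nonnegative gauge on $X$, monomial on $Y$. By the general choice, $h$ is nonconstant on every edge of $P$, bounded or not.

On each closed cell, $h$ attains its minimum at exactly one vertex. Writing $T_wQ$ for the tangent cone, we deduce
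\begin{equation}
\label{eqn.morse}
\int_Q\Psi=\sum_{w\text{ vertex of }Q}\Big(\Psi(w)-\int_{T_wQ\cap\{dh\le-1\}}\Psi\Big),
\end{equation}
where the inner integrand is the germ of $\Psi$. Indeed, both sides are $1$ if $\Psi$ is replaced by the indicator function of a closed cell. Since $h\ge h(b)$ on $P$, the term of $b$ is $\Psi(b)$. We show that the other terms vanish.

\emph{Step 3: The other vertices.}
Let $w\ne b$ be a vertex of $Q$, belonging to $E\subset Y$. By Lemma \ref{lem.strata}, $T_wP=\Sigma_E$. Take $\bF$ and $z$ as in Lemma \ref{lem.ruled}, and let $\bF_0$ be the part of $\bF$ of degree zero. Then $\kappa(w)=\bF_0(\zeta)$, where $\zeta=z^e/a$, with $a\in\bF^\times$ and $e>0$ minimal.

For each of our gauges $g$, including $h$, the derivative along $P$ has the form
$$
dg(u)=\tfrac1{N'}\min_j u(\bar g_j).
$$
Here $j$ runs over the indices attaining the minimum at $w$, and $\bar g_j$ is the residue of a power of $g_j$ divided by a power of $\varpi$. For sufficiently divisible exponents we have $\bar g_j\in\bF_0[\zeta]$. The functions $dg$ are monomial on $E$. As the $h_j$ embed $\overline Y$, the field $\kappa(w)$ is algebraic over the field generated by $\bF_0$ and the $\bar h_j$. Hence some $\bar h_j$ has positive degree in $\zeta$.

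The domain of the inner integral in \eqref{eqn.morse} is $\Sigma_E\cap S'$. Here $S'$ is defined by $dh\le-1$ and by $dg\le0$ for those $g$ with $g(w)=c_g$.

By Lemma \ref{lem.ruled}(ii), the open set and the marking of $\sK_w$ come from a marked field $\sF$ with graded field $\bF$. Choose a splitting of $\gr_w\bK$ by elements of $\bF^\times z^\Lambda$. The marking consists of products of rational powers of these elements, of $\zeta$, and of finitely many elements of $\bF_0^\times$. Choose a model $B$ of $\bF_0$, with its open set, on which these last elements and the nonzero coefficients of all $\bar g_j$ are units off the boundary. Then $B\times\bP^1$, with $\zeta=0,\infty$ added to the boundary, is adapted to $\sK_w$, and the $dg$ are gauges on it.

Let $Y'$ dominate $E$ and $B\times\bP^1$. The induction hypothesis, applied to both morphisms, gives
$$
\int_{\Sigma_E\cap S'}\Psi=\int_{\Sigma_{Y'}\cap S'}\Psi=\int_{(\Sigma_B\times\R)\cap S'}\Psi.
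$$
The point $(v,\xi)\in\Sigma_B\times\R$ is the Gauss extension of $v$ with value $\xi$ on $\zeta$. Its marked field is a coarsening of $\sF_v[z^\Lambda]$, so $\Psi(v,\xi)$ does not depend on $\xi$.

Each $dg(v,\xi)$ is continuous and nondecreasing in $\xi$. It is independent of $\xi$ if all $\bar g_j$ lie in $\bF_0$. Otherwise it tends to $-\infty$ with $\xi$, and this is the case for $dh$. So each fiber of $S'$ over $\Sigma_B$ is closed and convex, and it is nonempty exactly when $dg(v)\le0$ for the gauges of the first kind. This condition is conical and holds at $v=0$. By Fubini's theorem the last integral is that of a conical function on $\Sigma_B$, whose value at the origin is $\Psi(\sK_w)$. So the term of $w$ in \eqref{eqn.morse} is zero.
\end{proof}

\section{The class of a marked field}
\label{sec.marked}
For a rational linear form $\lambda$ on $\R^m$ we write $\lambda(w)$ for $\lambda(w(\bff))$.

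\begin{prop}
\label{prop.class}
There are classes $\cl(\sK)\in\cP_{d,m}$ of marked fields of dimension $d\le n$, such that $\cl$ is a weight and the following hold for $\sK=(K,\Omega,\bff)$ with zero lattice.
\begin{itemize}
\item[(a)] $1_{\{0\}}\cl(\sK)=[K]$. For every adapted model $X$ and every $\lambda$,
$$
1_{\lambda>0}\cl(\sK)=\int_{w\in\Sigma_X,\ \lambda(w)=1}1_{\lambda>0}\cl(\sK_w).
$$
\item[(b)] $\cl(\sK)$ is a combination of symbols with $(M,\ba)\cong(\Gamma_\nu,\nu(\bff))$ for Abhyankar valuations $\nu\in\Omega$.
\item[(c)] $\cl(K,\Omega,L\bff)=L_*\cl(K,\Omega,\bff)$.
\item[(d)] $\cl(K(T),\Omega',(\bff,T))=\cl(K,\Omega,\bff)\times\R$, where $\Omega'$ is the preimage of $\Omega$.
\item[(e)] $\cl(K,\Omega,\bff)$ satisfies inclusion-exclusion in $\Omega$.
\item[(f)] Let $X$ be an adapted model with $H=1$. Then
$$
\cl(\sK)=\sum_x\,[k(x),\Lambda^r,\ba_x,1_{\R^r_{>0}}].
$$
Here $x$ runs over the generic points of strata, $r$ is the codimension of $x$, and $\ba_x$ lists the orders of the $f_i$ along the branches at $x$.
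\end{itemize}
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ we put $\cl(\sK)=[K]$.

\emph{Nonzero lattices.}
Choose a splitting $\bK=\kappa[M]$. It decomposes $\bff$ into $\bar\bff\in(\kappa^\times\otimes\Q)^m$ and $\alpha\in M_\Q^m$. We define $\cl(\sK)$ as the image of $\cl(\kappa,\Omega,\bar\bff)$ under
\begin{equation}
\label{eqn.induce}
[\kappa',M',\ba,\phi]\mapsto[\kappa',M'\oplus M,\ba+\alpha,\phi\otimes1].
\end{equation}
Two splittings differ by a homomorphism $\chi\colon M\to\kappa^\times$. Append to $\bar\bff$ the images under $\chi$ of a basis. By (c), both definitions can be computed from the class of this longer sequence. In a symbol as in (b), they differ by the automorphism $(m',m)\mapsto(m'\pm\nu(\chi(m)),m)$ of $M'\oplus M$, which preserves $\phi\otimes1$. So $\cl(\sK)$ is well-defined. By (c) and (d) in dimension $<d$, it is unchanged by coarsenings with $\overline M\ne0$.

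\emph{Zero lattice.}
Let $I_\lambda$ be the integral in (a). By Proposition \ref{prop.euler} and Lemma \ref{lem.models}, it does not depend on $X$. We claim that
\begin{equation}
\label{eqn.glue}
1_{\lambda'>0}\,I_\lambda=1_{\lambda>0}\,I_{\lambda'}.
\end{equation}
Put $\theta=1_{\lambda>0}1_{\lambda'>0}$ and, for $(c,c')\ne(0,0)$,
$$
\Phi(c,c')=\int_{\lambda(w)=c,\ \lambda'(w)=c'}\theta\cl(\sK_w).
$$
Let $c\le0$ be rational and $\mu=\lambda'-c\lambda$, so that $\theta1_{\mu>0}=\theta$. Let $w$ be a rational point with $\lambda(w)=1$ and $\mu(w)=0$. After subdividing, it belongs to a boundary component $E$. As $\mu(w)=0$, the map \eqref{eqn.induce} for $\sK_w$ commutes with $1_{\mu>0}$. We apply (a) to $\kappa(w)$ on a model dominating $E$, and return to $E$ by Proposition \ref{prop.euler}. This gives
$$
\theta\cl(\sK_w)=\int_{u\in\Sigma_E,\ \mu(u)=1}\theta\cl((\sK_w)_u).
$$
By Lemma \ref{lem.strata}, the right side is the inner integral of \eqref{eqn.nearby} for the function $w\mapsto\theta\cl(\sK_w)$. Both sides are polyhedral in $w$, so the equality holds at irrational points as well. Integrating over $w$, we obtain
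$$
\Phi(1,c)=\Phi(1,c+\varepsilon)\qquad\text{for }c\le0.
$$
Hence the complement of $[\varepsilon,1/\varepsilon]$ in $\R$ is a disjoint union of half-open intervals and open rays on which $\Phi(1,\cdot)$ is constant. Therefore
$$
1_{\lambda'>0}\,I_\lambda=\int_{c\in\R}\Phi(1,c)=\int_{c\in[\varepsilon,1/\varepsilon]}\Phi(1,c).
$$
Since $\Phi(1,c)=\Phi(1/c,1)$ for $c>0$, the last expression is symmetric in $\lambda$ and $\lambda'$. This proves \eqref{eqn.glue}.

Partition $\R^m\smallsetminus\{0\}$ into conical sets $C_j\subset\{\lambda_j>0\}$, and put
$$
\cl(\sK)=[K]+\sum_j1_{C_j}I_{\lambda_j}.
$$
By \eqref{eqn.glue} this satisfies (a), and (a) determines it.

\emph{The remaining properties.}
Property (b) follows by induction, since $\Gamma_{w\circ u}\cong\Gamma_u\oplus\Gamma_w$. By \eqref{eqn.zero}, the identities (c)--(f) hold after multiplication by $1_{\{0\}}$. So it suffices to check them after multiplication by each $1_{\lambda>0}$. For (c) and (e) this follows from (a) and the induction hypothesis. In (e) we use a model on which all the open sets come from open subvarieties.

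For (d) we use the model $X\times\bP^1$, with skeleton $\Sigma_X\times\R$. The marked field at $(w,\xi)\ne0$ is a coarsening of $\sK_w[T^\Lambda]$, so it has class $\cl(\sK_w)\times\R$. If $\lambda$ does not involve the last coordinate, we integrate over $\xi$ and apply (a) to $\sK$. Otherwise $\{\lambda=1\}$ projects isomorphically to $\Sigma_X$. The integrand is then conical in $w$, and the integral is its value at $w=0$, as required.

For (f) we may suppose, by (e), that the $D_i$ are principal. We apply the induction hypothesis to the closure of the center of a nonzero $w\in\Sigma_X$. This expresses $\cl(\sK_w)$ as the sum, over the $x$ with $w\in\sigma_x$, of the symbols
$$
[k(x),\Lambda^r,\ba_x,\ v\mapsto1_{\R^r_{>0}}(w+\varepsilon v)].
$$
Now (f) follows from (a) and \eqref{eqn.BG}.
\end{proof}

\section{Birational invariants of stacks}
\label{sec.birat}
From now on function fields have their usual meaning. Let $\cX$ be a normal irreducible separated Deligne-Mumford stack of finite type over $k$, of dimension $n$, with trivial generic stabilizer. We suppose that its coarse space $X$ is a scheme. Let $K=k(X)$, and let $\Omega$ be the set of valuations of $K$ with a center on $X$.

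For $w\in\Omega$, choose an \'etale morphism $U\to\cX$ from a variety and an extension $\tilde w$ of $w$ with a center on $U$. The group $\Gamma_{\tilde w}\subset\Gamma_w\otimes\Q$ does not depend on the choice. Indeed, the diagonal is finite, so two choices lift to a third on $U\times_\cX U'$, and \'etale morphisms preserve value groups. We let
$$
\Gamma_w\subset\Gamma'_w\subset\Gamma_{\tilde w}
$$
be such that $\Gamma'_w/\Gamma_w$ is the prime-to-$p$ part of $\Gamma_{\tilde w}/\Gamma_w$. If $\cY\to\cX$ is representable, proper and birational, then $\tilde w$ has a center on $\cY\times_\cX U$. So the data $(K,\Omega,(\Gamma'_w))$ are birationally invariant.

\begin{lemm}
\label{lem.local}
Every $v\in\Omega$ has a neighborhood on which
$$
\Gamma'_w=\Gamma_w+\textstyle\sum_i\Z\,w(f_i)
$$
for fixed elements $f_1,\dots,f_m\in K^\times\otimes\Q$.
\end{lemm}

\begin{proof}
\'Etale locally on $X$ we have $\cX=[U/G]$, with $U$ irreducible and $G$ finite and acting faithfully. For $\tilde w$ centered on $U$, let $I_{\tilde w}\subset G$ be the inertia group. The residue of $\gamma(a)/a$ defines a perfect pairing between $\Gamma'_w/\Gamma_w$ and the quotient of $I_{\tilde w}$ by its Sylow $p$-subgroup \cite[\S 5.3]{EP}.

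Choose $a_i\in k(U)$ whose values at $\tilde v$ generate $\Gamma'_v/\Gamma_v$. Write $a_i^e=u_ig_i$, with $e$ prime to $p$, $g_i\in K$, and $u_i$ a unit at $\tilde v$. For $\tilde w$ near $\tilde v$, the $u_i$ are units, $I_{\tilde w}\subset I_{\tilde v}$, and $\gamma(a_i)/a_i-1$ is a unit whenever it is one at $\tilde v$. So an element of $I_{\tilde w}$ that pairs trivially with all $a_i$ has $p$-power order. Hence $f_i=g_i^{1/e}$ has the required property at $w$. Restriction of valuations along a finite extension is an open map, and the lemma follows.
\end{proof}

\begin{theo}
\label{thm.main}
Let $k$ be a perfect field and $n$ a natural number. Every stack $\cX$ as above has a class
$$
[\cX]\in\oBurn{}^\flat_n
$$
with the following properties:
\begin{itemize}
\item[(i)] It is invariant under representable proper birational morphisms.
\item[(ii)] If $\cX$ is a tame divisorial orbifold, it is given by \eqref{eqn.class}.
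\end{itemize}
If $(\mathrm R_n)$ holds, in particular if $n\le3$, the same is true with $\oBurn_n$ in place of $\oBurn{}^\flat_n$.
\end{theo}

\begin{proof}
We work in case (II) for the first assertion when $p>1$, passing to the perfect closure of $K$. Otherwise we work in case (I).

Let $\Omega_1\subset\Omega$ be a quasicompact open set with generators $\bff$ as in Lemma \ref{lem.local}. The element $\beta\cl(K,\Omega_1,\bff)$ does not depend on $\bff$. Indeed, let $\bff'$ be another choice. By Proposition \ref{prop.class}(c), both elements are images of $\cl(K,\Omega_1,(\bff,\bff'))$. By Proposition \ref{prop.class}(b), they agree symbol by symbol, since both sequences generate $\Gamma'_\nu$ over $\Gamma_\nu$.

We define $[\cX]$ by inclusion-exclusion over a finite cover of $\Omega$ by such sets. By Proposition \ref{prop.class}(e), the result is independent of the cover. It depends only on $(K,\Omega,(\Gamma'_w))$, which proves (i).

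Both sides of (ii) satisfy inclusion-exclusion, so we may work near a closed point $x\in X$. There $\cX$ is the quotient of an affine scheme by a torus $\G_m^r$. Let $G\subset\G_m^r$ be the stabilizer at $x$, with character group $A$. After shrinking $X$, there are homogeneous units whose degrees form a basis of $\ker(\Z^r\to A)$. Setting them equal to $1$ gives $\cX=[W/G]$, where $W$ is smooth and has a fixed point over $x$.

Homogeneous parameters $z_1,\dots,z_n$ at that point give an equivariant morphism $W\to\A^n$, which is \'etale and stabilizer-preserving there. After shrinking again, $\cX$ is the pullback of $[\A^n/G]$ along an \'etale morphism
\begin{equation}
\label{eqn.chart}
X\to\A^n/G.
\end{equation}
By Kummer theory the $z_i\in K^\times\otimes\Q$ are generators as in Lemma \ref{lem.local}.

A projective toric resolution of $\A^n/G$ pulls back to an adapted model with trivial group, and we apply Proposition \ref{prop.class}(f). Let $Z$ be a component of the preimage in $X$ of the orbit of a face $\sigma$. The strata over $Z$ correspond to the cones $\tau$ of the subdivision whose relative interior lies in that of $\sigma$. Their function fields are purely transcendental over $k(Z)$, of degree $\dim\sigma-\dim\tau$. By \eqref{eqn.P1} they contribute $(k(Z),[N_Z]^\circ)$ in total. This term vanishes if one of the normal weights is zero. The remaining $Z$ are exactly those that are dense in a component of the stabilizer stratification. This proves (ii).
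\end{proof}

By construction, the class of a wild stack records only the tame part of the ramification.

\begin{rema}
\label{rem.compare}
Let $p=1$, and let $\cX$ be a projective divisorial orbifold. Take a destackification \cite[Thm.\ 1.2]{bergh}, pass to its coarse space relative to $\cX$, and resolve the toroidal singularities. This gives an orbifold birational to $\cX$, with a simple normal crossing divisor along whose open strata $Y_\sigma$ the stabilizer is constant. By the scissors relations \cite[Prop.\ 2.2]{Bbar}, the class of \cite[Thm.\ 4.1]{Bbar} is $\sum_\sigma([Y_\sigma],[N_\sigma])$. We expand $[Y_\sigma]$ by \cite[(1.1)]{Bbar}, an expression unchanged by toroidal modifications, and get
$$
\sum_{\sigma\subset\tau}\big(k(Y_\tau),(-t)^{\dim\tau-\dim\sigma}[N_\sigma]\big)=\sum_\tau\big(k(Y_\tau),[N_\tau]^\circ\big).
$$
So the two classes agree.
\end{rema}

\begin{exam}
\label{exa.three}
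Let $k$ be algebraically closed and $\ell\ge5$ a prime different from $p$. Let $\cH_\ell$ be the group of \cite[Prop.\ 4.3]{Bbar}, a quotient of the span in $\ocB_2$ of the symbols with $\ell A=0$. Its rank is the genus of $X_0(\ell)$. For $a,b$ in an $\bF_\ell$-vector space, let $\{a,b\}\in\cH_\ell$ be the class of $[\langle a,b\rangle,(a,b)]$. By \cite[\S 5]{Bbar},
$$
\{a,0\}=0,\quad\{a,-b\}=-\{a,b\},\quad\{a,b\}=\{a,b-a\}+\{b,a-b\}.
$$
Write $\{a,b\}_c$ for the same symbol formed modulo $c$. Working in $A/\ell A$, we send $[A,(a,b,c)]$ to
$$
\{a,b\}+\{a,c\}+\{b,c\}+\{a,b\}_c+\{a,c\}_b+\{b,c\}_a.
$$
In \eqref{eqn.blowup} with $j=2$, the images of the first two terms on the right exceed that of the left side by $2\{a,c\}_{a-b}$. The third term cancels this. The relation with $j=3$ follows from those with $j=2$, because subdividing a cone at $e_1+e_2$ and at $e_1+e_2+e_3$ gives the same fan in either order. We obtain a homomorphism $\ocB_3\to\cH_\ell$ vanishing on $t^2\ocB_1$. It extends to $\oBurn_3$, by zero on all fields other than $k$ and $k(T)$.

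So, for divisorial orbifold threefolds whose nontrivial stabilizers have order $\ell$, the element
$$
\sum_{\text{points}}\big(\{a,b\}+\{a,c\}+\{b,c\}\big)+2\sum_{\text{rational curves}}\{a,b\}\in\cH_\ell
$$
is a birational invariant, in every characteristic. The sums run over components of the locus of nontrivial stabilizers, with their normal weights.
\end{exam}

\begin{exam}
The quotient $\oBurn{}^\flat_n$ retains contributions of points in arbitrarily large dimension. Let $k$ be algebraically closed and $n$ even. Let $\chi$ be the Legendre symbol modulo a prime $\ell\equiv3$ mod $4$, and suppose $\chi(p)=1$.

Suppose that the $\ell$-primary part of $M'/M$ is $\Z/\ell^n\Z$. Consider the complete flags of saturated subgroups $M'_i\subset M'$ whose images in this group have order $\ell^i$, together with a choice of generators of the $M'_i/M'_{i-1}$. The generators have images $\ell^{n-i}u_i$, with $u_i\in\bF_\ell^\times$. They also determine a lexicographic order on $M'$, at which a conical function $\phi$ can be evaluated. We sum these values of $\phi$ with coefficients $\prod\chi(u_i)$, first over the choices of generators and then over the flags.

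As $\chi$ is odd, only flags of faces of $n$-dimensional cones contribute, so the sum is finite. It is additive in $\phi$. It is independent of the generator of $\Z/\ell^n\Z$ since $n$ is even, and it is unchanged by $p$-isogeny. Extended by zero to other groups and fields, it defines a homomorphism $\oBurn{}^\flat_n\to\Z$ with
$$
\big(k,[\Z/\ell^n\Z,(\ell^{n-1}u_1,\dots,\ell u_{n-1},u_n)]\big)\mapsto\chi(u_1\cdots u_n).
$$
\end{exam}

\section{Modular symbols in codimension two}
\label{sec.modular}
Let $\ocB{}^-_2$ be the quotient of $\ocB_2$ by $t\ocB_1$ and by the elements
$$
[A,(a,b)]+[A,(-a,b)].
$$
In this group the origin, rays and half-planes have class zero. It surjects onto each group $\cH_\ell$ of Example \ref{exa.three}. A function field is \emph{ruled} if it has the form $\kappa_0(T)$.

\begin{theo}
\label{thm.two}
Let $k$ be a perfect field, $n\ge2$, and $\kappa$ a nonruled function field of dimension $n-2$. For quasiprojective tame divisorial orbifolds of dimension $n$, the sum
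$$
\sum_{Z\colon k(Z)\cong\kappa}[N_Z]\in\ocB{}^-_2,
$$
over components of the stabilizer stratification, is a birational invariant.
\end{theo}

Fix the data $(K,\Omega,(\Gamma'_w))$ of such an orbifold. In this section a \emph{pair} $(X,D)$ is a smooth variety with function field $K$, on which exactly the valuations in $\Omega$ have centers, together with a simple normal crossing divisor. We require that, locally on $X$, the $\Gamma'_w$ be generated over $\Gamma_w$ by the values of finitely many $\Q$-divisors supported on $D$. A stratum of codimension $2$ then determines lattices $\Z^2\subset M'$, and so a class $\langle\Z^2\subset M',1_{\R^2_{\ge0}}\rangle\in\ocB{}^-_2$. Let $T(X,D)$ be the sum of these classes over the strata with function field isomorphic to $\kappa$.

\begin{prop}
\label{prop.pairs}
$T(X,D)$ is the same for all pairs.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.two}, assuming Proposition \ref{prop.pairs}]
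By \cite[Thm.\ 1.2]{bergh}, the orbifold receives a proper birational morphism from a root stack along a simple normal crossing divisor $D$ on a smooth variety $X$. The $z_i$ of \eqref{eqn.chart} are sections of line bundles, so their divisors on $X$ have integer coefficients off $D$. Thus $(X,D)$ is a pair.

Over an open set with a chart \eqref{eqn.chart}, a toric resolution gives a second pair. For this pair, $T$ is the sum in the theorem, by the last paragraph of the proof of Theorem \ref{thm.main}. By Proposition \ref{prop.pairs} and inclusion-exclusion, the sum in the theorem equals $T(X,D)$. By Proposition \ref{prop.pairs} again, this depends only on $(K,\Omega,(\Gamma'_w))$.
\end{proof}

We identify prime divisors with their valuations. A \emph{flag} at a divisorial valuation $E$ is a composite $\nu=E\circ u\in\Omega$, with $u$ divisorial and with residue field isomorphic to $\kappa$. Let $m_\nu$ be the positive generator of $\Gamma_u\subset\Gamma_\nu$. Put
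$$
s_D(\nu)=\big\langle\Gamma_\nu\subset\Gamma'_\nu,\ 1_{\{m_\nu\ge0,\ \nu(D)\ge0\}}\big\rangle\in\ocB{}^-_2
$$
if $E(D)>0$, and $s_D(\nu)=0$ otherwise.

Consider a two-dimensional regular local ring of $K$ over $X$, with residue field isomorphic to $\kappa$. Suppose given a simple normal crossing divisor in it that contains the preimage of $D$. We make two observations.
\begin{itemize}
\item[(A)] If there is one branch, then $s_D$ vanishes on its flag. Indeed, $s_D$ is either zero by definition or of the form $[\Z/e\Z,(1,0)]$.
\item[(B)] If there are two branches, with flags $\nu_1$ and $\nu_2$, then the class of the quadrant is $s_D(\nu_1)+s_D(\nu_2)$.
\end{itemize}
For (B) there are three cases. If $D$ pulls back with positive multiplicity on both branches, the two cones intersect in the quadrant, and their union is a half-plane. If only one multiplicity is positive, the corresponding cone is the quadrant. If neither is, then $M'=\Z^2$ and both sides vanish.

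A \emph{transform} will mean a ring obtained from a local ring of $X$ by finitely many (possibly no) local quadratic transforms. In a transform, the exceptional divisors and the strict transform of $D$ together have simple normal crossings. By Zariski's lemma, a divisorial valuation in $\Omega$ is either a divisor on $X$ or the order valuation $\ord_R$ of a transform $R$ of dimension $r\ge2$. In the second case its residue field is the function field of $\bP^{r-1}$ over the residue field $k'$ of $R$.

\begin{lemm}
\label{lem.flags}
The flags at $\ord_R$ are given by prime divisors of $\bP^{r-1}_{k'}$. At every divisorial valuation $E$, only finitely many flags have $s_D\ne0$. The sum $s_D(E)$ of these values vanishes unless $E$ is a component of $D$, and $T(X,D)=\sum_Es_D(E)$.
\end{lemm}

\begin{proof}
A divisorial valuation whose center on a regular scheme has codimension $\ge2$ has ruled residue field \cite{abhyankar}. Let $\ord_R\circ u$ be a flag. If $u$ were nontrivial on $k'$, with valuation ring $\cO\subset k'$, then its center on $\bP^{r-1}_\cO$ would be the special fiber or have codimension $\ge2$. Either way the residue field would be ruled. So $u$ is trivial on $k'$, and it is a prime divisor of $\bP^{r-1}_{k'}$. In the same way, the flags at a component $E$ of $D$ are prime divisors of $E$. By (A) and (B), their values add up to $T(X,D)$.

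It remains to treat $E=\ord_R$. Choose parameters of $R$ in which the preimage of $D$ is monomial. By (A), only the coordinate hyperplanes can contribute. For $r\ge3$ these are ruled, so they are not flags. For $r=2$, either both or neither are flags. If both are, the parameters identify their lattices and the elements $\nu(D)$, while the $m_\nu$ are opposite. The two cones make up a half-plane, so the sum is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.pairs}]
Let $(X',D')$ be a second pair. Transforms are taken with respect to $X$. Call a transform \emph{primary} if it has dimension $2$ and all its predecessors have larger dimension. A valuation dominates at most one primary transform. Call a divisorial valuation in $\Omega$ a \emph{root} if it dominates none. The roots are the divisors on $X$ and the $\ord_R$ with $\dim R\ge3$. In particular, all prime divisors of a primary transform are roots.

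Every flag $E\circ u$ at a root dominates a primary transform. For $E=\ord_R$ this follows from Lemma \ref{lem.flags}. In that case $u$ is not a hyperplane, so $E$ is the only exceptional divisor of the primary transform. For $E\subset X$ it follows from Zariski's lemma, applied to $u$ on $E$.

Call a flag \emph{special} if $s_D$ or $s_{D'}$ is nonzero on it. We define four sets, which are finite by Lemma \ref{lem.flags}.
\begin{itemize}
\item $\cE_0$ consists of the components of $D$, the components of $D'$ that are roots, and the divisors $E\subset X$ with $E(D')>0$.
\item $\cR_0$ consists of the primary transforms dominated by a component of $D'$ or by a special flag at a member of $\cE_0$.
\item $\cE$ consists of $\cE_0$ and the exceptional divisors of the members of $\cR_0$.
\item $\cR$ consists of $\cR_0$ and the primary transforms dominated by a special flag at a member of $\cE\smallsetminus\cE_0$.
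\end{itemize}
By the preceding paragraph, the last step introduces no new exceptional divisors. So for $R\in\cR$, every prime divisor of $R$ with positive value on $D$ or $D'$ belongs to $\cE$.

For each $R\in\cR$, we blow up closed points to obtain a regular two-dimensional scheme $S_R\to\Spec R$ with the following properties:
\begin{itemize}
\item $S_R$ maps to $X'$. This is possible because every valuation centered on $\Spec R$ has a center on $X'$.
\item The components of $D'$ that dominate $R$ appear on $S_R$.
\item The exceptional curves and the members of $\cE$ on $S_R$ form a simple normal crossing divisor.
\end{itemize}
This divisor contains the preimages of $D$ and $D'$. Let $T$ be the sum of the classes of the quadrants at its nodes with residue field isomorphic to $\kappa$, over all $R\in\cR$. Call the members of $\cE$ and the exceptional curves \emph{vertices}. They include all components of $D$ and of $D'$.

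Distinct nodes give distinct flags. Every special flag at a vertex is centered at a closed point of some $S_R$. For members of $\cE$ this holds by construction, and for exceptional curves by Lemma \ref{lem.flags}. By (A), that point is a node. Now (B) gives
$$
\sum_{E\text{ vertex}}s_D(E)=T=\sum_{E\text{ vertex}}s_{D'}(E).
$$
By Lemma \ref{lem.flags}, the outer terms are $T(X,D)$ and $T(X',D')$.
\end{proof}

\appendix
\section{Existence of models}
\label{app.models}
We prove Lemma \ref{lem.models}. We compactify the given models, and add projective models of $\kappa$ on which $\Omega$ and the given subsets come from open subvarieties. Taking the join of these and of their conjugates, we get a projective variety $Z$ that maps to all of them. It carries a faithful action of a finite group $G$, and $k(Z)^G$ equals $\kappa$, up to perfect closure in case (II). In case (I), $G=1$.

Let $U\subset Z$ be a stable dense open subset on which $G$ acts freely, the given elements are units, and the maps to the given models are quasifinite and avoid the boundaries. We apply $(\mathrm R_n)$ in case (I), and the next proposition in case (II). The required model is the preimage of $\Omega$. The proposition is de Jong's theorem on Galois alterations \cite[Thm.\ 5.13]{dejong}, with control over the complement of the boundary, and we follow his induction.

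\begin{prop}
There are a smooth projective variety $Y$ with an action of a finite group $H$, a surjection $H\to G$, and an equivariant alteration $Y\to Z$, such that $k(Y)^H$ is purely inseparable over $k(Z)^G$. They can be chosen with a simple normal crossing divisor $\bigcup D_i$, each $D_i$ smooth and stable, whose complement has a free action of $H$ and maps quasifinitely to $U$. Condition $\mathrm{(M2)}$ holds for the line bundles $\cO_Y(D_i)$.
\end{prop}

\begin{proof}
We use induction on $d=\dim Z$, the case $d=0$ being trivial. Choose $d-1$ algebraically independent invariant functions, generating a field $F_0$, and shrink $U$ so that they are regular on it. Let $F/F_0$ be a sufficiently large finite normal extension. Then the compositum $k(Z)F$ is the function field of a smooth projective geometrically connected curve over $F$, whose points outside $U$ are rational. We mark these points; shrinking $U$, we may suppose that the marked curve is stable. Let $G_1$ be the automorphism group of $k(Z)F$ over $k(Z)^G$, and $\overline G_1$ its image in the automorphism group of $F$.

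The stack of stable maps to $Z$ of given genus, degree and number of markings is proper, with finite diagonal \cite{AO}. So, after enlarging $F$, the marked curve extends to a stable map $C\to Z$ over a normal projective $\overline G_1$-variety $S$ with function field $F$. The action of $G_1$ extends to $C$, since $S$ is normal. Let $S^\circ$ be a stable dense open subset on which $\overline G_1$ acts freely, over which $C$ is smooth, and over which the complement of the sections maps quasifinitely to $U$.

The induction hypothesis for $(S,\overline G_1,S^\circ)$ gives $S'\to S$ and $H'\to\overline G_1$. The group $H=G_1\times_{\overline G_1}H'$ acts on $C\times_SS'$, with field of invariants purely inseparable over $k(Z)^G$. Take as boundary the sections and the preimage of the boundary of $S'$. An element of $H$ with a fixed point off the boundary is trivial in $H'$ and in $G$, hence trivial. The pair is toroidal. Functorial toroidal resolution \cite{IT}, followed by barycentric subdivision, gives $Y$ and the $D_i$ without changing the complement of the boundary.

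For (M2) we argue as in \cite[Thm.\ 4.1]{RY}. Let $\gamma\in H$ have order prime to $p$, fix a geometric point, and act trivially on the fibers of the $\cO_Y(D_i)$ there. Its fixed locus is smooth, and at that point it is transverse to the boundary. So the fixed locus is not contained in the boundary, and $\gamma=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhyankar}
S.~Abhyankar. On the valuations centered in a local domain. {\em Amer. J. Math.}, 78:321--348, 1956.

\bibitem{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk. Torification and factorization of birational maps. {\em J. Amer. Math. Soc.}, 15(3):531--572, 2002.

\bibitem{AO}
D.~Abramovich and F.~Oort. Stable maps and Hurwitz schemes in mixed characteristics. In {\em Advances in algebraic geometry motivated by physics}, Contemp. Math. 276, pages 89--100. Amer. Math. Soc., 2001.

\bibitem{AT}
D.~Abramovich and M.~Temkin. Functorial factorization of birational maps for qe schemes in characteristic 0. {\em Algebra Number Theory}, 13(2):379--424, 2019.

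\bibitem{barvinok}
A.~Barvinok. {\em A course in convexity}. Amer. Math. Soc., 2002.

\bibitem{bergh}
D.~Bergh. Functorial destackification of tame stacks with abelian stabilisers. {\em Compos. Math.}, 153(6):1257--1315, 2017.

\bibitem{BR}
D.~Bergh and D.~Rydh. Functorial destackification and weak factorization of orbifolds, 2019. {\tt arXiv:1905.00872}.

\bibitem{brion}
M.~Brion. Points entiers dans les poly\`edres convexes. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 21(4):653--663, 1988.

\bibitem{CP}
V.~Cossart and O.~Piltant. Resolution of singularities of threefolds in positive characteristic, I, II. {\em J. Algebra}, 320(3):1051--1082, 2008, and 321(7):1836--1976, 2009.

\bibitem{DCP}
C.~De Concini and C.~Procesi. Complete symmetric varieties II. In {\em Algebraic groups and related topics}, Adv. Stud. Pure Math. 6, pages 481--513. North-Holland, 1985.

\bibitem{dFKX}
T.~de Fernex, J.~Koll\'ar, and C.~Xu. The dual complex of singularities. In {\em Higher dimensional algebraic geometry}, Adv. Stud. Pure Math. 74, pages 103--129. Math. Soc. Japan, 2017.

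\bibitem{dejong}
A.~J. de Jong. Families of curves and alterations. {\em Ann. Inst. Fourier}, 47(2):599--621, 1997.

\bibitem{EP}
A.~J. Engler and A.~Prestel. {\em Valued fields}. Springer, 2005.

\bibitem{HK}
E.~Hrushovski and D.~Kazhdan. Integration in valued fields. In {\em Algebraic geometry and number theory}, Progr. Math. 253, pages 261--405. Birkh\"auser, 2006.

\bibitem{IT}
L.~Illusie and M.~Temkin. Expos\'e VIII. Gabber's modification theorem (absolute case). {\em Ast\'erisque}, 363--364:103--160, 2014.

\bibitem{JM}
M.~Jonsson and M.~Musta\c{t}\u{a}. Valuations and asymptotic invariants for sequences of ideals. {\em Ann. Inst. Fourier}, 62(6):2145--2209, 2012.

\bibitem{KM}
J.~Koll\'ar and S.~Mori. {\em Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem{KoT}
M.~Kontsevich and Yu. Tschinkel. Specialization of birational types. {\em Invent. Math.}, 217(2):415--432, 2019.

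\bibitem{Bbar}
A.~Kresch and Yu. Tschinkel. Birational types of algebraic orbifolds, 2019. {\tt arXiv:1910.07922}.

\bibitem{BnG}
A.~Kresch and Yu. Tschinkel. Equivariant birational types and Burnside volume, 2020. {\tt arXiv:2007.12538}.

\bibitem{stacks}
A.~Kresch and Yu. Tschinkel. Birational geometry of Deligne-Mumford stacks, 2023. {\tt arXiv:2312.14061}.

\bibitem{NO}
J.~Nicaise and J.~C. Ottem. A refinement of the motivic volume, and specialization of birational types, 2020. {\tt arXiv:2004.08161}.

\bibitem{RY}
Z.~Reichstein and B.~Youssin. Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties. {\em Canad. J. Math.}, 52(5):1018--1056, 2000.

\bibitem{schmitt}
J.~Schmitt. Birational classification of toric orbifolds, 2023. {\tt arXiv:2308.10528}.

\bibitem{tian}
C.~Tian. Resolution of singularities in positive characteristic: Frobenius-Hasse towers and exceptional-history descent, 2026. {\tt arXiv:2608.20066}.

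\bibitem{wlod}
J.~W{\l}odarczyk. Decomposition of birational toric maps in blow-ups and blow-downs. {\em Trans. Amer. Math. Soc.}, 349(1):373--411, 1997.

\end{thebibliography}
\end{document}
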